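\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\hmu}{\widehat\mu}

\title[A short proof of the prime orbit theorem]
{A short proof of the prime orbit theorem for smooth surface diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a homoclinic class of entropy $h>0$ and period $l$ for a $C^\infty$
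diffeomorphism of a closed surface. Liao and Tong proved that it contains
$(l+o(1))e^{nh}$ saddle points of least period $n$, for $l\mid n$, once the
Lyapunov exponents are kept outside a suitable interval. We give a short
proof. The relevant orbits near the measure of maximal entropy lift uniquely
to one component of Sarig's original coding, where the convergence theorem for
Markov chains counts them. The proof needs no strong positive recurrence,
Bowen quotient or zeta function.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A prime orbit theorem gives the number of periodic orbits of a dynamical
system up to a factor tending to one. The models are the theorems of Margulis
\cite{Margulis} for closed geodesics in negative curvature and of Parry and
Pollicott \cite{PP} for Axiom~A flows. In discrete time, a mixing hyperbolic
basic set of entropy $h>0$ has $(1+o(1))e^{nh}$ points of period $n$, as one
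sees from a Markov partition \cite{Bowen}.

For a general surface diffeomorphism, periodic points can grow
superexponentially \cite{Kaloshin}, so one counts only the saddles whose
exponents are bounded away from zero. Katok \cite{Katok} showed that their
growth rate is at least the entropy, and Burguet \cite{Burguet} proved equality
for $C^\infty$ maps. Sarig's coding \cite{Sarig} gives a lower bound of order
$e^{nh}$, whose constant was made sharp by Buzzi \cite{Buzzi}. Buzzi, Crovisier
and Sarig \cite{BCS} proved that a homoclinic class of positive entropy has a
single measure of maximal entropy (MME). The exact asymptotic was then found by
Liao and Tong \cite{LT}.

To state it, let $\chi_2<0<\chi_1$ and $A\subset M$. We write
$P_{\chi_1,\chi_2}(f,A,n)$ for the set of saddle points $x\in A$ of least
period $n$ whose exponents satisfy $\lambda^s(x)<\chi_2$ and
$\lambda^u(x)>\chi_1$.

\begin{theorem}[Liao--Tong]\label{main}
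Let $\HH$ be a homoclinic class of a $C^\infty$ diffeomorphism $f$ of a closed
surface $M$, with period $l$ and entropy $h=\htop(f,\HH)>0$. There is
$\chi_2<0$ such that, for every $\chi_1\in(0,h)$,
\[
 \lim_{\substack{n\to\infty\\ l\mid n}}
 \frac{\sharp P_{\chi_1,\chi_2}(f,\HH,n)}{e^{nh}}=l .
\]
\end{theorem}

\begin{corollary}[Liao--Tong]\label{transitive}
If $f$ is topologically transitive and $\htop(f)>0$, the same conclusion holds
with $M$ in place of $\HH$, with $h=\htop(f)$ and some $l\ge1$. If $f$ is
topologically mixing, then $l=1$.
\end{corollary}

The purpose of this paper is to prove these results more simply. The proof in
\cite{LT} takes its lower bound from Buzzi's argument. For the upper bound it
uses strong positive recurrence \cite{SPR}, which rests on the continuity
theorem for exponents of \cite{BCS2}. It passes to a Bowen quotient
\cite{Buzzi}, shows that the quotient is again strongly positively recurrent,
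proves an entropy gap for the orbits avoiding a magic word, and counts the
remaining orbits with a transfer operator and a zeta function.

None of these steps is needed here. From smooth dynamics we keep three
published inputs, all of which \cite{LT} also uses: Sarig's coding, the
description of the MME in \cite{BCS}, and Burguet's estimate. The upper and
lower bounds come from a single bijection, and all periods $l$ are treated at
once.

\begin{remark}
In a sequel \cite{LT2}, Liao and Tong enlarge the range of $\chi_2$ and obtain
an exponential remainder. We do not reprove these refinements. Their proof of
the first takes Theorem~\ref{main} as an input, with $\chi_2$ above the
negative exponent of the MME, and our proof supplies it in that form. It is
also reported in \cite{LT} that Buzzi, Crovisier and Sarig have an independent
estimate for periodic orbits. We have not seen that work.
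\end{remark}

\medskip
\noindent{\bf Strategy of proof}
\medskip

Let $\mu$ be the MME of $\HH$.

\begin{enumerate}
\item \textbf{Orbits away from the MME.} They are negligible by Burguet's
estimate. This step is the same as in \cite{LT}.

\item \textbf{The coding is already one-to-one almost everywhere.} Sarig's
rectangles are disjoint, so a point has a well-defined itinerary. Itineraries
lift $\mu$ isomorphically to an irreducible component $\Sigma_0$. This
component has only one MME, and it follows that almost every point has only
one recurrent preimage in it. This replaces the Bowen quotient.

\item \textbf{Orbits close to the MME lift uniquely.} Such an orbit spends
half of its time in a fixed Pesin block. By compactness it inherits the
behaviour of a typical point: it has exactly one lift in $\Sigma_0$, and this
lift visits a prescribed vertex $a$. This replaces the entropy gap.

\item \textbf{Counting.} The points of period $n$ whose orbit visits $a$ index
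disjoint cylinders of equal measure. The total measure of these cylinders
converges, because the lift of $\mu$ is a stationary Markov chain. This
replaces the zeta function, and it needs only positive recurrence.
\end{enumerate}

Several devices are borrowed. Itineraries appear in \cite[\S12]{Sarig} and are
the canonical codings of Ben Ovadia \cite{BO}. Lifting a measure by averaging
over fibres is from \cite[\S13]{Sarig}. Lemma~\ref{fibres} is a form of the
classical ``no diamonds'' and magic word arguments
\cite{Bowen,LM,Buzzi}. Lemma~\ref{block} is a special case of the Pesin block
estimates of \cite{SPR} (see also \cite[\S4.3]{LT}), which we prove directly.
Counting periodic orbits by mixing is the idea of Margulis.

\medskip
\noindent{\bf Organization of the paper}
\medskip

Section~\ref{pre} splits the theorem into two propositions.
Section~\ref{sec:away} proves the first. Section~\ref{sec:close} carries out
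steps (2) and (3), and Section~\ref{sec:count} does the count and concludes.

\section{Preliminaries}\label{pre}

\subsection{Ergodic theory}

Invariant measures are Borel probabilities unless we say otherwise, and their
neighbourhoods are taken in the weak$^*$ topology. For a periodic point $x$,
let $\mu_x$ be the invariant measure on its orbit. Birkhoff sums are written
$S_n\phi$. We use the maximal ergodic inequality: if $\nu$ is invariant and
$\psi\ge0$, then
\begin{equation}\label{maximal}
 \nu\{x: S_m\psi(x)>\eps m\text{ for some }m\ge1\}
 \le\frac1\eps\int\psi\,d\nu .
\end{equation}

\subsection{Homoclinic classes}

Two saddle orbits are \emph{homoclinically related} if the unstable manifold
of each has a transverse intersection with the stable manifold of the other.
With Pesin manifolds, this extends to an equivalence relation on ergodic
measures of saddle type \cite[\S2]{BCS}. The \emph{homoclinic class} of a
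saddle orbit $\OO$ is the closure of the union of the saddle orbits related to
$\OO$. Its \emph{period} is the greatest common divisor of their periods. From
now on $f,\HH,h,l$ are as in Theorem~\ref{main}, and $\HH$ is the class of
$\OO$.

\begin{theorem}[{\cite[Theorem 2]{BCS}}]\label{mme}
Exactly one invariant measure $\mu$ on $\HH$ has entropy $h$. It is ergodic
and homoclinically related to $\OO$. The system $(f,\mu)$ is isomorphic to the
product of a Bernoulli scheme and a cyclic permutation of order $l$.
\end{theorem}

Let $t_1>t_2$ be the exponents of $\mu$. Ruelle's inequality gives
$t_1\ge h$ and $t_2\le-h$. Theorem~\ref{main} will follow from the next two
propositions.

\begin{proposition}\label{away}
Let $A$ be a compact invariant set whose only MME is $\mu$. For any
$\chi_2<0<\chi_1$ and any neighbourhood $U$ of $\mu$,
\[
 \sharp\{x\in P_{\chi_1,\chi_2}(f,A,n):\mu_x\notin U\}=o(e^{nh}).
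\]
\end{proposition}

\begin{proposition}\label{close}
There are $\chi_2\in(t_2,0)$ and a neighbourhood $U$ of $\mu$ such that, for
every $\chi_1\in(0,t_1)$, the sets
\[
 P^U_n=\{x\in P_{\chi_1,\chi_2}(f,M,n):\mu_x\in U\}
\]
lie in $\HH$ and satisfy $e^{-nh}\,\sharp P^U_n\to l$ as $n\to\infty$ with
$l\mid n$.
\end{proposition}

\section{Counting orbits away from the MME}\label{sec:away}

Let $\PP$ be an invariant set of saddle periodic points whose exponents lie
outside $[-\kappa,\kappa]$, for some $\kappa>0$. The set
$\PP_n=\{x\in\PP:f^nx=x\}$ is finite, since an accumulation point would be a
hyperbolic, hence isolated, fixed point of $f^n$. Put
$g(\PP)=\limsup_n\frac1n\log\sharp\PP_n$.

\begin{theorem}[{Burguet \cite[Lemma 2.3 and Theorem 3.2]{Burguet}}]
\label{burguet}
Suppose that $\frac1{n_k}\log\sharp\PP_{n_k}\to g(\PP)$ along a sequence
$n_k\to\infty$, and that the uniform measures on $\PP_{n_k}$ converge to
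$\nu$. Then $g(\PP)\le h_\nu(f)$.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{away}]
The complement of $U$ is covered by finitely many sets
$D=\{\nu:\int\phi\,d\nu\ge\int\phi\,d\mu+1\}$ with $\phi$ continuous. Fix one
of them, and let $\PP$ consist of the points
$x\in\bigcup_nP_{\chi_1,\chi_2}(f,A,n)$ with $\mu_x\in D$. We may assume that
$\PP$ is infinite. As $D$ is closed and convex, a limit $\nu$ as in
Theorem~\ref{burguet} belongs to $D$. It is therefore an invariant measure on
$A$ other than $\mu$, and $g(\PP)\le h_\nu(f)<h$.
\end{proof}

\section{Counting orbits close to the MME}\label{sec:close}

\subsection{Symbolic dynamics}

A countable directed graph defines a Markov shift $\Sigma$, the space of its
bi-infinite paths $y=(y_i)_{i\in\Z}$. It carries the left shift $\sigma$ and
the metric $d(y,z)=\exp(-\min\{|i|:y_i\ne z_i\})$. We write $[v]=\{y:y_0=v\}$.
If all vertices have finite degree, cylinders are compact and open. The set
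$\Sigma^\#$ consists of the paths in which some vertex recurs infinitely often
in the future and some vertex recurs infinitely often in the past. It has full
measure for every invariant measure.

An \emph{irreducible component} $\Gamma$ is the shift defined by a maximal
strongly connected subgraph, and $\Gamma^\#=\Gamma\cap\Sigma^\#$. Periodic
points are dense in $\Gamma$, and each ergodic measure is carried by a
component.

\begin{theorem}[Gurevich \cite{Gurevich}]\label{gurevich}
Suppose that the supremum $h$ of the entropies of the invariant measures on an
irreducible Markov shift is finite and attained. Then it is attained by only
one measure. This measure is a fully supported stationary Markov chain, with
transition probabilities $p(v,w)=e^{-h}r_w/r_v$ on the edges $v\to w$, for some
positive numbers $r_v$.
\end{theorem}

Set $\chi=h/3$ and $L=\log\max(\|Df\|_\infty,\|Df^{-1}\|_\infty)$. For
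$0<\eps\le\chi$ and $K\ge1$, the \emph{Pesin block} $\Lambda(\eps,K)$ will be
the set of saddle periodic points $x$ such that
\begin{equation}\label{pesin}
 \|Df^k|_{E^s(f^nx)}\|,\ \|Df^{-k}|_{E^u(f^nx)}\|\le Ke^{-2\chi k+\eps|n|}
 \qquad(n\in\Z,\ k\ge0).
\end{equation}

\begin{theorem}[Sarig's coding]\label{coding}
There is a countable family $\RR$ of disjoint Borel subsets of $M$, with
invariant union $X$, that has the following properties. Let $\Sigma$ be the
Markov shift with vertex set $\RR$ and an edge $R\to R'$ whenever
$f(R)\cap R'\neq\emptyset$. Define the itinerary $\iota:X\to\Sigma$ by
$f^ix\in\iota(x)_i$, so that $\iota\circ f=\sigma\circ\iota$.
\begin{enumerate}
\item Every vertex has finite degree. The set $X$ has full measure for every
ergodic measure with $\lambda^s<-\chi$ and $\lambda^u>\chi$, periodic measures
included.
\item There is a H\"older map $\pi:\Sigma\to M$, finite-to-one on $\Sigma^\#$,
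with $\pi\circ\sigma=f\circ\pi$ and $\pi\circ\iota=\mathrm{id}_X$.
\item There is a reflexive symmetric relation $\sim$ on $\RR$, relating each
vertex to finitely many others, such that for $y,z\in\Sigma^\#$
\[
 \pi y=\pi z\iff y_i\sim z_i\text{ for all }i\in\Z .
\]
\item There is an invariant splitting $T_{\pi y}M=E^s(y)\oplus E^u(y)$ into
lines, H\"older in $y\in\Sigma$, with $E^s$ exponentially contracted in the
future and $E^u$ in the past. Any two ergodic measures on the same irreducible
component project to homoclinically related measures of saddle type.
\item There is $\eps\in(0,\chi]$ such that, for every $K$, the block
$\Lambda(\eps,K)$ meets only finitely many elements of $\RR$.
\end{enumerate}
\end{theorem}

For (1), (2) and the splitting, see \cite[\S\S11--12]{Sarig} and
\cite[\S3]{BCS}. The identity $\pi\circ\iota=\mathrm{id}_X$ holds because
$\pi y$ is defined as the only point of
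$\bigcap_n\overline{\bigcap_{|i|\le n}f^{-i}y_i}$. Item (3) is the Bowen
property of Sarig's affiliation relation \cite{BB}; see also \cite{Buzzi}. The
last sentence of (4) is in \cite[\S3]{BCS}.

Item (5) is also known \cite[\S10]{SPR}. To keep the proof independent of that
paper, we read it off from \cite{Sarig}, whose notation we use in this
paragraph, with $\eps_0$ for its small parameter. Let $x\in\Lambda(\eps,K)$
and $B=Ke^{\eps|n|}$. At the point $f^nx$, \eqref{pesin} gives
$s_\chi,u_\chi=O(B)$. For the least $k$ with $e^{\chi k}\ge2B$, it also gives
$\|Df^ke^u\|\ge2$ and $\|Df^ke^s\|\le\frac12$. Hence
$\|e^u\pm e^s\|\ge e^{-Lk}$, and the angle $\alpha$ between these unit vectors
satisfies $1/|\sin\alpha|=O(B^{2L/\chi})$. The chart size $Q_{\eps_0}$ is
comparable to a fixed negative power of
$\sqrt{s_\chi^2+u_\chi^2}/|\sin\alpha|$ \cite[\S2]{Sarig}. So
$1/Q_{\eps_0}(f^nx)=O(B^\theta)$, with constants independent of $x,n,K,\eps$.
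If $\theta\eps<\eps_0/3$, then
\[
 \frac1{q_{\eps_0}(x)}
 =\frac1{\eps_0}\sum_{n\in\Z}\frac{e^{-\eps_0|n|/3}}{Q_{\eps_0}(f^nx)}
\]
is bounded on $\Lambda(\eps,K)$. The chain that codes $x$ in
\cite[Proposition 4.5]{Sarig} has, at time zero, a chart $v$ of size at least
$e^{-\eps_0}q_{\eps_0}(x)$. This leaves finitely many choices for $v$
\cite[Proposition 3.5]{Sarig}. Finally $x\in Z(v)$, and $Z(v)$ is a finite
union of elements of $\RR$ \cite[Lemma 11.3]{Sarig}.

We fix this coding and this $\eps$, and define
\begin{equation}\label{chi2}
 \delta=\eps/12,\qquad \chi_2=t_2+\delta<0 .
\end{equation}
These choices do not involve $\chi_1$.

\subsection{The itinerary component}

\begin{lemma}\label{component}
Let $m$ be an invariant measure on an irreducible component $\Gamma$, with
$\pi_*m=\mu$. Then $\pi(\Gamma)\subset\HH$, and $m$ is the measure of
Theorem~\ref{gurevich}, with entropy $h$. In particular $m$ has full support
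in $\Gamma$, and no other invariant measure on $\Gamma$ projects to $\mu$.
\end{lemma}

\begin{proof}
Almost every ergodic component of $m$ projects to $\mu$. By
Theorem~\ref{coding}(4), the periodic points of $\Gamma$ project to saddles
related to $\mu$, hence to $\OO$. They are dense in $\Gamma$, so
$\pi(\Gamma)\subset\HH$. Being finite-to-one on $\Sigma^\#$, the map $\pi$
preserves entropy. Thus every invariant measure on $\Gamma$ has entropy at most
$h$, and every lift of $\mu$ has entropy $h$.
\end{proof}

Put $\hmu=\iota_*\mu$. Since $\pi\circ\iota=\mathrm{id}_X$, the map $\iota$ is
an isomorphism from $(f,\mu)$ to $(\sigma,\hmu)$. So $\hmu$ is ergodic, and is
carried by an irreducible component $\Sigma_0$, to which Lemma~\ref{component}
applies. The eigenvalues of a stationary irreducible Markov chain of period
$d$ are the $d$-th roots of unity. Comparing with Theorem~\ref{mme}, we see
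that \emph{$\Sigma_0$ has period $l$}.

For $x\in M$, consider the finite, possibly empty, set
\[
 \Phi(x)=\pi^{-1}(x)\cap\Sigma_0^\# .
\]
It satisfies $\Phi(fx)=\sigma\Phi(x)$.

\begin{lemma}\label{degree}
For $\mu$-almost every $x$, $\Phi(x)=\{\iota x\}$.
\end{lemma}

\begin{proof}
Almost surely $\iota x\in\Phi(x)$. The measure
\[
 \int\frac1{\sharp\Phi(x)}\sum_{y\in\Phi(x)}\delta_y\,d\mu(x)
\]
on $\Sigma_0$ is invariant and projects to $\mu$, so it equals $\hmu$ by
Lemma~\ref{component}. Evaluating both measures on
$\iota(X)=\{y:\pi y\in X,\ \iota\pi y=y\}$ gives
$\int(\sharp\Phi)^{-1}d\mu=1$.
\end{proof}

\begin{lemma}\label{fibres}
\textup{(a)} Let $y^k\to y$, with $y^k,y\in\Sigma^\#$, and let
$z^k\in\Phi(\pi y^k)$. Then a subsequence of $(z^k)$ converges to an element of
$\Phi(\pi y)$.

\textup{(b)} If $x$ is periodic and $y,z\in\Phi(x)$ satisfy $y_0=z_0$, then
$y=z$.
\end{lemma}

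\begin{proof}
Both parts use Theorem~\ref{coding}(3).

(a) For each $i$ and all large $k$ we have $z^k_i\sim y^k_i=y_i$, which leaves
finitely many values for $z^k_i$. A diagonal subsequence converges to some
$z\in\Sigma_0$ with $z_i\sim y_i$ for all $i$. Since $y\in\Sigma^\#$, the
pigeonhole principle gives $z\in\Sigma^\#$. Hence $\pi z=\pi y$.

(b) A power of $\sigma$ permutes the finite set $\Phi(x)$, so its elements are
periodic. Let $w$ be the path that follows $y$ for $i\le0$ and $z$ for
$i\ge0$. Then $w\in\Sigma_0^\#$ and $w_i\sim y_i$ for all $i$, so $w\in\Phi(x)$
and $w$ is periodic too. Periodic sequences that agree on a half-line are
equal, whence $y=w=z$.
\end{proof}

\subsection{Lyapunov exponents and Pesin blocks}

The next lemma is where the choice \eqref{chi2} matters.

\begin{lemma}\label{block}
There are $K\ge1$ and a neighbourhood $U_0$ of $\mu$ such that
$\mu_x(\Lambda(\eps,K))\ge\frac12$ for every saddle periodic point $x$ with
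$\mu_x\in U_0$ and $\lambda^s(x)<\chi_2$.
\end{lemma}

\begin{proof}
Consider the continuous functions
\[
 g^+=\tfrac1N\log\|Df^N\|,\qquad g^-=-\tfrac1N\log\|(Df^N)^{-1}\|,\qquad
 G=|g^+-t_1|+|g^--t_2| .
\]
By Oseledets' theorem and bounded convergence, we can fix $N$ with
$\int G\,d\mu<\delta/4$. Let $U_0$ be the set of $\nu$ with
\[
 \int G\,d\nu<\delta/4,\qquad \int\log|\det Df|\,d\nu>t_1+t_2-\delta/2 .
\]
Take $x$ as in the statement. The second inequality says that
$\lambda^u(x)+\lambda^s(x)>t_1+t_2-\delta/2$. Since
$\lambda^s(x)-t_2<\delta$, we get $t_1-\lambda^u(x)<3\delta/2$.

On the orbit of $x$, put $\varphi^*=\frac1N\log\|Df^N|_{E^*}\|$ for $*=s,u$.
Then $\int\varphi^*d\mu_x=\lambda^*(x)$ and $g^-\le\varphi^*\le g^+$. Therefore
\begin{align*}
 \psi:=|\varphi^u-t_1|+|\varphi^s-t_2|
 &\le(g^+-\varphi^u)+(\varphi^s-g^-)+G\\
 &\le(t_1-\varphi^u)+(\varphi^s-t_2)+2G ,
\end{align*}
and $\int\psi\,d\mu_x<3\delta=\eps/4$. Apply \eqref{maximal} to $f$ and to
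$f^{-1}$. At least half of the points $x'$ of the orbit satisfy
\[
 \sum_{j=0}^{m-1}\psi(f^jx')\le\eps m
 \quad\text{and}\quad
 \sum_{j=1}^{m}\psi(f^{-j}x')\le\eps m\qquad\text{for all }m\ge1 .
\]
For such $x'$, the sum of $\psi(f^jx')$ over $n\le j<n+k$, or over
$n-k\le j<n$, is at most $\eps(|n|+k)$.

Because $E^s$ is a line, $\varphi^s$ is the average of $N$ consecutive
translates of $\log\|Df|_{E^s}\|$. The sums of these two functions over any
orbit segment thus differ by at most $NL$. The same holds for $E^u$. Hence
\begin{align*}
 \log\|Df^k|_{E^s(f^nx')}\|&\le NL+kt_2+\eps(|n|+k),\\
 \log\|Df^{-k}|_{E^u(f^nx')}\|&\le NL-kt_1+\eps(|n|+k).
\end{align*}
Since $t_1,-t_2\ge3\chi$ and $\eps\le\chi$, this is \eqref{pesin} with
$K=e^{NL}$.
\end{proof}

\subsection{Unique lifts of periodic orbits}

Fix any vertex $a$ of $\Sigma_0$.

\begin{proposition}\label{lift}
There is a neighbourhood $U$ of $\mu$ with the following property. If $x$ is a
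saddle periodic point with $\mu_x\in U$ and $\lambda^s(x)<\chi_2$, then
$\Phi(x)$ consists of exactly one sequence, and $a$ occurs in that sequence.
\end{proposition}

\begin{proof}
Otherwise there are saddle periodic points $x_k$, with $\mu_{x_k}\to\mu$ and
$\lambda^s(x_k)<\chi_2$, for which the conclusion fails. It then fails at every
point of their orbits.

\smallskip
\noindent\emph{Step 1: a limit of the itineraries.}
By Lemma~\ref{block} and Theorem~\ref{coding}(1),(5), for large $k$ the orbit
of $x_k$ lies in $X$ and spends at least half of its time in a fixed finite
union of elements of $\RR$. Let $\nu_k=\iota_*\mu_{x_k}$. After passing to a
subsequence, there is a vertex $b$ with $\inf_k\nu_k[b]>0$. The periodic
measures $\nu_k$ are then all carried by the irreducible component $\Gamma$ of
$b$.

Cylinders are compact and open. Along a further subsequence, $\nu_k$ therefore
converges on every cylinder to a finite invariant measure $\nu$ on $\Gamma$,
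and $\nu[b]>0$. For every continuous $\phi\ge0$ on $M$,
\[
 \int\phi\circ\pi\,d\nu\le\liminf_k\int\phi\circ\pi\,d\nu_k=\int\phi\,d\mu .
\]
So $\pi_*\nu\le\mu$. As $\mu$ is ergodic, $m=\nu/\nu(\Gamma)$ projects to
$\mu$. By Lemma~\ref{component}, $m$ has full support in $\Gamma$.

\smallskip
\noindent\emph{Step 2: existence of a lift.}
By Lemma~\ref{degree}, $\Phi(\pi y)\neq\emptyset$ for $m$-almost every $y$,
hence for a dense set of $y\in\Gamma^\#$. By Lemma~\ref{fibres}(a), the same is
true for every $y\in\Gamma^\#$. Taking $y=\iota x_k$ gives
$\Phi(x_k)\ne\emptyset$.

\smallskip
\noindent\emph{Step 3: uniqueness.}
Since $\hmu[a]>0$ and $\pi_*m=\mu$, Lemma~\ref{degree} provides
$y\in\Gamma^\#$ such that $\Phi(\pi y)$ is a single sequence $z$, with $z_0=a$.
Each cylinder containing $y$ has positive $\nu$-measure, hence positive
$\nu_k$-measure for large $k$. Moving each $x_k$ along its orbit, we may
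assume that $\iota x_k\to y$. By Lemma~\ref{fibres}(a), any choice of
$z^k\in\Phi(x_k)$ converges to $z$. Hence $\Phi(x_k)\subset[a]$ for large $k$,
and $\Phi(x_k)$ is a single sequence by Lemma~\ref{fibres}(b). This contradicts
the choice of $x_k$.
\end{proof}

\section{Periodic orbits visiting a cylinder}\label{sec:count}

\subsection{Counting on the shift}

Let
\[
 F_n=\{y\in\Sigma_0:\sigma^ny=y\text{ and $a$ occurs in }y\}.
\]

\begin{lemma}\label{count}
\textup{(a)} We have $\sharp F_n\le e^{nh}/\hmu[a]$ for all $n$, and
$e^{-nh}\,\sharp F_n\to l$ as $n\to\infty$ with $l\mid n$.

\textup{(b)} Let $\phi$ be bounded and uniformly continuous on $\Sigma_0$, and
let $\eta>0$. Then only $o(e^{nh})$ points $y\in F_n$ satisfy
$|\frac1nS_n\phi(y)-\int\phi\,d\hmu|>\eta$.
\end{lemma}

\begin{proof}
(a) Let $\tau(z)=\inf\{i\ge0:z_{-i}=a\}$. It is finite $\hmu$-almost
everywhere, and less than $n$ on $F_n$. To $y\in F_n$ attach the cylinder
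\[
 C(y)=\{z\in\Sigma_0:z_j=y_j\text{ for }-\tau(y)\le j\le n-\tau(y)\}.
\]
Its defining word is a loop of length $n$ at $a$. The product of the
transition probabilities in Theorem~\ref{gurevich} telescopes along it, so
$\hmu(C(y))=\hmu[a]e^{-nh}$. These cylinders partition the set
\[
 A_n=\{z\in\Sigma_0:\tau(z)<n,\ z_{n-\tau(z)}=a\}.
\]
Indeed $\tau=\tau(y)$ on $C(y)$, and $z\in A_n$ lies in $C(y)$ exactly when $y$
is the $n$-periodic extension of $(z_j)_{-\tau(z)\le j<n-\tau(z)}$. The
function $\tau$ depends only on the coordinates $j\le0$, so the Markov property
yields
\begin{equation}\label{identity}
 \hmu[a]\,e^{-nh}\,\sharp F_n=\hmu(A_n)
 =\int_{\{\tau<n\}}p^{(n-\tau(z))}(z_0,a)\,d\hmu(z),
\end{equation}
where $p^{(k)}$ denotes the $k$-step transition probability. The first claim
follows.

The chain is irreducible of period $l$ and has a stationary probability. By
the convergence theorem for Markov chains \cite[Chapter XV]{Feller},
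$p^{(k)}(v,a)\to l\,\hmu[a]$ as $k\to\infty$ in the residue class modulo $l$ of
the lengths of the paths from $v$ to $a$. For $v=z_0$ this class is $-\tau(z)$,
because a path of length $\tau(z)$ leads from $a$ to $z_0$. So along $l\mid n$
the integrand in \eqref{identity} tends to $l\,\hmu[a]$ almost everywhere. It
is at most $1$, and dominated convergence gives the second claim.

(b) Put $\phi_n(z)=\frac1nS_n\phi(\sigma^{-\tau(z)}z)$. By Birkhoff's theorem,
$\phi_n\to\int\phi\,d\hmu$ almost everywhere, hence in measure. If $z\in C(y)$,
then $\sigma^{-\tau(y)}z$ and $\sigma^{-\tau(y)}y$ agree on the coordinates
$0,\dots,n$. As $\phi$ is bounded and uniformly continuous, it follows that
$\phi_n(z)-\frac1nS_n\phi(y)\to0$ uniformly in $y\in F_n$ and $z\in C(y)$. For
large $n$, the cylinders of the exceptional points $y$ therefore lie in
$\{|\phi_n-\int\phi\,d\hmu|>\eta/2\}$, whose measure tends to $0$. They are
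disjoint, and each has measure $\hmu[a]e^{-nh}$.
\end{proof}

\subsection{Counting on the surface}

\begin{proof}[Proof of Proposition~\ref{close}]
Take $\chi_2$ from \eqref{chi2} and $U$ from Proposition~\ref{lift}, and let
$\chi_1\in(0,t_1)$. For $y\in F_n$, the point $\pi y$ is a saddle by
Theorem~\ref{coding}(4). Let $F_n'$ be the set of $y\in F_n$ of least period
$n$ such that
\begin{equation}\label{good}
 \mu_{\pi y}\in U,\qquad \lambda^s(\pi y)<\chi_2,\qquad
 \lambda^u(\pi y)>\chi_1 .
\end{equation}

We claim that $\sharp(F_n\setminus F_n')=o(e^{nh})$. The points of smaller
least period lie in $\bigcup_{d\le n/2}F_d$, so there are $O(e^{nh/2})$ of them
by Lemma~\ref{count}(a). The exponents of $\pi y$ are the averages
$\frac1nS_n$ of the bounded H\"older functions $\log\|Df|_{E^s(y)}\|$ and
$\log\|Df|_{E^u(y)}\|$. Their $\hmu$-integrals are $t_2<\chi_2$ and
$t_1>\chi_1$. Also, $\mu_{\pi y}\in U$ as soon as $\frac1nS_n(\phi\circ\pi)(y)$
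is close enough to $\int\phi\,d\mu$ for finitely many continuous functions
$\phi$ on $M$. Lemma~\ref{count}(b) applies to all these functions and proves
the claim. Hence $e^{-nh}\,\sharp F_n'\to l$ along $l\mid n$.

It remains to see that $\pi$ is a bijection from $F_n'$ onto $P_n^U$. If
$\Phi(x)=\{y\}$, then $f^jx=x$ exactly when $\sigma^jy=y$, so $x$ and $y$ have
the same least period. For $y\in F_n'$, Proposition~\ref{lift} gives
$\Phi(\pi y)=\{y\}$. Thus $\pi$ maps $F_n'$ injectively into $P^U_n$.
Conversely, for $x\in P^U_n$, the same proposition gives $\Phi(x)=\{y\}$ with
$a$ occurring in $y$. This $y$ has least period $n$ and satisfies
\eqref{good}, so $y\in F_n'$.

Finally, $P^U_n\subset\pi(\Sigma_0)\subset\HH$ by Lemma~\ref{component}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\chi_2$ and $U$ from Proposition~\ref{close}, which covers every
$\chi_1\in(0,h)$ because $h\le t_1$. The set $P_{\chi_1,\chi_2}(f,\HH,n)$
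contains $P^U_n$, and it has only $o(e^{nh})$ other points by
Proposition~\ref{away} with $A=\HH$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{transitive}]
By \cite[Main Theorem and Theorem 1]{BCS}, $f$ has a unique MME, which is
carried by a homoclinic class $\HH$, and this class has period $1$ when $f$ is
mixing. Repeat the previous proof with $A=M$.
\end{proof}

\end{document}
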